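# Logarithmic spectral diffusion of interacting tunneling systems on ultralong time scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** The width of a spectral hole in a low-temperature glass is bounded from above and below, using the exact quantum dynamics of interacting two-level systems (TLS) and phonons. For any TLS-TLS interaction and any TLS-phonon coupling, the equilibrium width lies below a logarithm of the waiting time that has the slope of the standard tunneling model. For interactions of random sign and separate Debye baths of arbitrary strength, it lies above a logarithm whose slope is smaller by an explicit fraction, about one percent for PMMA at 1 K. Both bounds are independent of the sample size. They replace the square-root law that Neu, Reichman, and Silbey obtained from coupled pairs of TLS, and show that interactions cannot sustain a power law.

## I. Introduction

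The slow dynamics of a glass near 1 K is attributed to two-level tunneling systems (TLS). In the standard tunneling model (STM) [1], a TLS with tunneling amplitude $\Delta$ and asymmetry $\epsilon$ has the Hamiltonian $-(\Delta\sigma_x+\epsilon\sigma_z)/2$, and the density of TLS is

$$P\,d|\epsilon|\,d\Delta=\frac{P_0}{\Delta}\,d|\epsilon|\,d\Delta . \tag{1}$$

Each flip shifts the transition frequency of nearby chromophores. A spectral hole therefore broadens with the waiting time $t$ according to [2]

$$\Gamma(t)-\Gamma(t_0)=\Gamma_1\ln\frac{t}{t_0},\qquad \Gamma_1=\frac{\pi^2}{3\hbar}\langle C\rangle P_0k_BT, \tag{2}$$

where $\langle C\rangle$ is the chromophore-TLS coupling strength. The derivation assumes independent TLS and weak coupling to phonons.

In the polymer glass PMMA, Maier, Kharlamov, and Haarer [3] found a crossover from Eq. (2) to algebraic growth after a few hours. Neu, Reichman, and Silbey (NRS) [4] asked whether the interaction between TLS could cause it. They obtained a $\sqrt t$ contribution from coherently coupled pairs, but pointed out that their reduction of a pair to an effective TLS was uncontrolled.

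Here we determine the growth law without that reduction, without a master equation, and without expanding in either coupling. The main result is Eq. (14).

Section II reviews the pair theory and later work. Section III defines the model and the hole width, and Sec. IV gives the bounds. Sections V–VII contain the comparison with experiment, a discussion, and conclusions. The proofs are in four Appendices.

## II. Hole burning at ultralong times and the pair theory

Burin and Kagan [5] observed that two TLS with interaction $U_0/r^3$ have an up-down doublet which acts as a secondary TLS. Its tunneling amplitude is distributed as $1/\Delta_p^2$. NRS combined this idea with the strong-coupling theory of Kassner and Silbey [6] and found the pair contribution

$$\frac{\Delta\Gamma^{(2)}}{\Gamma_1}=\frac{\pi^3}{12}\,P_0U_0\,e^{-G/2}I_0^2(G/4)\sqrt{\alpha T^3}\,\big(\sqrt t-\sqrt{t_0}\big). \tag{3}$$

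Here $\alpha T^3$ is the one-phonon rate of a symmetric thermal TLS, $G$ is a Debye-Waller exponent, and $I_0$ is a modified Bessel function. The temperature dependence of Eq. (3) proved too strong. A stability cutoff on the pairs reduced the amplitude but kept the $\sqrt t$ form. Heuer and Neu [7] then proposed an alternative based on additional high barriers from side groups.

The interacting model has since been studied with several approximations. Counting resonant pairs gives an interaction-induced relaxation rate [8]. The interaction also digs a dipole gap in the density of states [9], and mean-field rate equations give logarithmic relaxation [10]. Theories of resonator noise treat the flips of different TLS as uncorrelated [11]. Rigorous relaxation results at arbitrary phonon coupling and small $\Delta$ exist for a single TLS [12]. We know of no published treatment that controls the hole width of the interacting quantum ensemble.

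## III. The hole width of interacting TLS

Consider $N$ TLS at distinct points $\mathbf r_i$ inside a volume $V$, with

$$H=-\frac12\sum_i\big(\Delta_i\sigma_x^i+\epsilon_i\sigma_z^i\big)+H_c,\qquad [H_c,\sigma_z^i]=0 . \tag{4}$$

The operator $H_c$ contains the phonons and all couplings, which act through the $\sigma_z^i$. The Hamiltonians of Refs. [4,5] are of this form.

The $\epsilon_i$ are uniform on $[-\epsilon_{\max},\epsilon_{\max}]$, and the $\ln\Delta_i$ are uniform on an interval of length $\Lambda=\ln(\Delta_{\max}/\Delta_{\min})$, with $\Delta_{\max}\ge k_BT$. They are independent of each other and of $H_c$. This reproduces Eq. (1) with $P_0=N/(V\epsilon_{\max}\Lambda)$.

The glass is in the Gibbs state $\rho$ of the full Hamiltonian, and $\Omega=\rho^{1/2}$. Continuous baths are understood as limits of finitely many modes. We write $\mathbb E$ for the disorder average. An overbar denotes an average over waiting times,

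$$\bar F(t)=\int_0^\infty\frac{ds}{t}\,e^{-s/t}F(s). \tag{5}$$

A chromophore at a uniformly distributed position $\mathbf x$ has the frequency shift $\hat\omega=\sum_iC_i\sigma_z^i/(2\hbar|\mathbf x-\mathbf r_i|^3)$. The $C_i$ are bounded, independent of each other and of the glass, and symmetrically distributed, with mean modulus $\langle C\rangle$. We make the usual sudden-jump approximation for the optical response: the frequency is constant during the optical coherence time $\tau$. The broadening kernel of the hole is then the Fourier transform in $\tau$ of $\mathbb E\,\mathrm{Tr}\,\rho\,e^{i\tau\hat\omega(t)}e^{-i\tau\hat\omega(0)}$.

Appendix A shows that the time average of this function equals, to within $\hbar/k_BTt$, the characteristic function $\bar\Phi(\tau,t)$ of a true distribution of TLS flips. In this distribution TLS $i$ flips with probability

$$p_i(t)=\tfrac12\big[1-\mathrm{Tr}\,\Omega\,\sigma_z^i(t)\,\Omega\,\sigma_z^i\big], \tag{6}$$

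a symmetrized correlation function of the kind used in rate theory [13]. Define

$$\Gamma(t)=\frac{2\pi^2}{3\hbar}\,\frac{\langle C\rangle}{V}\sum_i\mathbb E\,p_i(t). \tag{7}$$

However the flips are correlated,

$$1-\bar\Phi\le\bar\Gamma|\tau|\quad\text{for all }\tau,\qquad 1-\bar\Phi=\bar\Gamma|\tau|+o(\tau)\quad\text{as }\tau\to0 . \tag{8}$$

Thus $\bar\Gamma$ is the weight of the $1/\omega^2$ wings of the kernel, and it is the half width when the kernel is Lorentzian. For any shape, the inequality limits the broadening of the core as well. The value $\Gamma(0)$ is a constant due to zero-point motion, and we subtract it.

It is convenient to introduce the relaxed weight of one TLS,

$$\mathcal N_i(\Delta_i,t)=\frac1{2k_BT}\int_{-\epsilon_{\max}}^{\epsilon_{\max}}d\epsilon_i\,\big[\bar p_i(t)-p_i(0)\big]. \tag{9}$$

If $\mathcal N(\Delta,t)$ is its average over the sites and the remaining disorder at fixed $\Delta_i=\Delta$, then $\bar\Gamma(t)-\Gamma(0)=2\Gamma_1\int\mathcal N\,d\Delta/\Delta$.

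## IV. Bounds on the hole width

Throughout, $t\ge100\,\hbar/k_BT$ and $\Delta_t=(\hbar k_BT/t)^{1/2}$.

### A. Upper bound

For every $H_c$, and for all values of the parameters of the other TLS, Appendix B gives

$$0\le\mathcal N_i(\Delta,t)\le\min\{1,\ \Delta^2/\Delta_t^2\}. \tag{10}$$

The first entry comes from a sum rule. Interactions can move the range of asymmetries in which a TLS is active, but cannot increase its total weight. The second entry says that, after integration over the asymmetry, no environment makes a TLS flip faster than the golden rule allows.

### B. Lower bound

A lower bound needs a definite relaxation mechanism. We take

$$H_c=-\frac14\sum_{i<j}J_{ij}\sigma_z^i\sigma_z^j+\sum_{i,k}\Big[\hbar\omega_kb_{ik}^\dagger b_{ik}+\hbar\lambda_k\sigma_z^i(b_{ik}+b_{ik}^\dagger)\Big], \tag{11}$$

with the Debye spectral density $\pi\sum_k\lambda_k^2\delta(\omega-\omega_k)=\kappa\omega^3\,\mathrm{sech}(\omega/\omega_D)$ and $\hbar\omega_D>2k_BT$. Static phonon exchange is included in $J_{ij}$, and each TLS radiates into its own bath. The strength $\kappa>0$ is arbitrary. The $J_{ij}$ have arbitrary magnitudes and independent, unbiased signs. Put $J_*^2=N^{-1}\sum_{i\ne j}\mathbb EJ_{ij}^2$.

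For $\Delta_t\le\Delta\le k_BT$, Appendices C and D give

$$\mathcal N(\Delta,t)\ge1-\eta-c\left[\frac{\Delta_t}{\Delta}+\Big(\frac{\Delta}{k_BT}\Big)^{1/2}\right], \tag{12}$$

where

$$\eta=\frac{J_*^2}{8\epsilon_{\max}k_BT}+\frac{J_*^2}{\epsilon_{\max}^2}+2e^{-\epsilon_{\max}/4k_BT}. \tag{13}$$

The constant $c\ge1$ depends only on $\kappa$, $\omega_D$, and $T$. In particular, it does not depend on $N$ or on the $J_{ij}$.

### C. The logarithmic law

We integrate Eq. (10) over all $\Delta\le\Delta_{\max}$, and Eq. (12) over $c\Delta_t\le\Delta\le k_BT/c^2$. With $\ell=\ln(k_BTt/\hbar)$, the result is

$$\boxed{\ (1-\eta)\,\ell-K\ \le\ \frac{\bar\Gamma(t)-\Gamma(0)}{\Gamma_1}\ \le\ \ell+2\ln\frac{\Delta_{\max}}{k_BT}+1\ } \tag{14}$$

with $K=6+6\ln c$. If the second range is empty, or if $\eta\ge1$, the lower bound follows from $\mathcal N\ge0$.

The upper bound holds for every Hamiltonian (4). The lower bound holds for the model (11) as long as $\Delta_t\ge\Delta_{\min}$, that is, until the supply of slow TLS runs out. The slope of the upper bound cannot be improved, since it is attained in the noninteracting model, where $\eta\to0$ for $\epsilon_{\max}\gg k_BT$.

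Without time averaging, Appendix B gives, for every $t_0$,

$$\Gamma(t)-\Gamma(t_0)\le2\Gamma_1\Big[\ell+2\ln\frac{\Delta_{\max}}{k_BT}+1\Big]. \tag{15}$$

Equations (10) and (12) do not use the distribution of $\Delta$. Suppose that it is proportional to $\Delta^{-1-\mu}$ with $0<\mu<2$, and that $\eta<1$. Equation (10) bounds the broadening above by a multiple of $\Delta_t^{-\mu}$. Equation (12) gives $\mathcal N\ge(1-\eta)/2$ between a fixed multiple of $\Delta_t$ and a fixed fraction of $k_BT$, and hence a lower bound of the same order. At long times with $\Delta_t\ge\Delta_{\min}$, the broadening therefore lies between two constant multiples of $t^{\mu/2}$. The exponent is set by the primary distribution alone.

## V. Comparison with experiment

We use the PMMA parameters quoted by NRS: $P_0U_0\approx10^{-4}$, $U_0/k_B\approx10^4$ K Å$^3$, $\alpha=9\times10^9$ K$^{-3}$s$^{-1}$, and $G=32$. We take $T=1$ K, $\Delta_{\max}=\epsilon_{\max}=k_B\times100$ K, and $\Lambda=25$. The range of validity of Eq. (14) then includes the longest waiting time, $10^6$ s.

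For dipolar couplings between uniformly scattered TLS with minimum separation $a$, one has $J_*^2\approx(4\pi/3)(N/V)U_0^2/a^3$. The first term of Eq. (13) dominates:

$$\eta\approx\frac\pi6\,P_0U_0\,\Lambda\,\frac{U_0}{a^3k_BT}. \tag{16}$$

For $a=1$ nm this is $0.013$. The two slopes in Eq. (14) thus agree to about one percent.

At $t=10^6$ s we have $\ell=39.4$, and Eq. (15) limits the entire broadening to about $100\,\Gamma_1$. Equation (3) gives about $500\,\Gamma_1$ for the pairs alone, and about $2\times10^4\,\Gamma_1$ if $G=0$. The pair formula is therefore incompatible with the Hamiltonian from which it was derived. Reducing its amplitude postpones the conflict, but any growing power of $t$ must level off before it reaches the bound (15).

The measured excess over Eq. (2), as given by the empirical fit quoted in Ref. [4], is about $10\,\Gamma_1$ at $10^6$ s. We have not evaluated $K$, so Eq. (14) does not exclude a transient of that size. It does exclude reading the excess as the onset of an interaction-induced power law.

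## VI. Discussion

The sum rule shows why the pair count fails. Integrated down to the cutoff used by NRS, the pair distribution at $G=0$ contains $(\pi^2/4)P_0/(P_0U_0)$ states per unit energy and volume. The TLS themselves supply only $\Lambda P_0$, so each TLS is counted in many pairs. The chromophore, however, couples to $\sigma_z^i$, whose weight is limited by Eq. (10) however many pairs contain site $i$.

Resonant pairs can still change relaxation rates [8], and the dipole gap [9] can lower the slope. Equation (14) allows both effects. It also shows that strong phonon coupling affects only the additive constant. Since Eq. (10) makes no reference to geometry, the number of flipped TLS grows at most logarithmically in a film as well, where NRS proposed a $t^{1/3}$ law.

A sustained power law requires a departure from our assumptions. The possibilities include an excess of high barriers in the primary distribution, as in Ref. [7], a state out of equilibrium, and couplings that modulate the barriers themselves.

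The lower bound has two restrictions that the upper bound does not share. It assumes the model (11), with separate baths and random signs. It also refers to the wings of the hole, and gives the half width only when the hole is Lorentzian.

## VII. Conclusions

Equilibrium spectral diffusion in the interacting tunneling model is logarithmic. Its growth cannot exceed the STM law by more than a constant, for any interaction. With random signs and separate baths, the STM slope is retained up to the fraction $\eta$, at any phonon coupling. Coupled pairs, and larger clusters, supply no lasting algebraic term.

## Appendix A

In the Appendices $\hbar=k_B=1$ and $\beta=1/T$. Eigenstates of $H$ are labeled $\mu,\nu$, with Gibbs weights $\rho_\mu$ and Bohr frequencies $\omega_{\mu\nu}$. Operators are treated as vectors with the scalar product $\langle X,Y\rangle=\mathrm{Tr}X^\dagger Y$.

Let $u=e^{i\tau\hat\omega}$. Averaging over $C_i\to-C_i$ makes $|u_{\mu\nu}|^2$ symmetric in $\mu,\nu$. The time averages of $\mathrm{Tr}\rho\,u(t)u^\dagger$ and of $\mathrm{Tr}\,\Omega u(t)\Omega u^\dagger$ are then sums over the same normalized weights $\frac12(\rho_\mu+\rho_\nu)|u_{\mu\nu}|^2$. With $\omega=\omega_{\mu\nu}$, the respective summands are

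$$\frac{1-i\omega t\tanh(\beta\omega/2)}{1+\omega^2t^2}\qquad\text{and}\qquad\frac{\mathrm{sech}(\beta\omega/2)}{1+\omega^2t^2}.$$

They differ by at most $\beta/2t+\beta^2/8t^2\le\beta/t$. We define $\Phi=\mathbb E\,\mathrm{Tr}\,\Omega u(t)\Omega u^\dagger$.

Let $\Pi_{\mathbf s}$ project on the configuration $\mathbf s$ of all $\sigma_z^i$. The numbers

$$\mathcal P(\mathbf s,\mathbf s')=\|\Pi_{\mathbf s}e^{-iHt}\Omega\,\Pi_{\mathbf s'}\|^2 \tag{A1}$$

form a probability distribution, and both marginals equal the equilibrium one. The function $\Phi$ is the average of $e^{i\tau[\omega(\mathbf s)-\omega(\mathbf s')]}$ in this distribution, and the probability of $s_i\ne s_i'$ is Eq. (6).

After averaging over the signs of the $C_i$, $\Phi$ is the mean of $\prod(1-v_i)$ over the flipped TLS, where $v_i=1-\cos(\tau C_i/|\mathbf x-\mathbf r_i|^3)\in[0,2]$. By induction,

$$\sum_iv_i-\sum_{i<j}v_iv_j\le1-\prod_i(1-v_i)\le\sum_iv_i .$$

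The integral of $v_i$ over all space is $(2\pi^2/3)|C_i\tau|$, and the part outside the sample is $O(\tau^2)$. The integral of $v_iv_j$ is $O(|\tau|^3)$, because at every $\mathbf x$ one of the two factors is $O(\tau^2)$. This proves Eq. (8).

## Appendix B

We single out one TLS and drop its index. With $P_\pm=(1\pm\sigma_z)/2$,

$$H=H_0-\tfrac12\Delta\sigma_x,\qquad H_0=P_+(H_+-\epsilon/2)+P_-(H_-+\epsilon/2). \tag{B1}$$

The $H_\pm$ act on the rest of the glass and do not depend on $\epsilon$. Let $\rho_\pm$ be their Gibbs states, let $\epsilon_0$ be the free energy of $H_+$ minus that of $H_-$, and put $y=\epsilon-\epsilon_0$. The Gibbs state of $H_0$ is

$$\Omega_0^2=w_+P_+\rho_++w_-P_-\rho_-,\qquad w_\pm=(1+e^{\mp\beta y})^{-1}.$$

In this Appendix the $\epsilon$ integrals run over the whole line.

**1. Sum rule.** With $m=\mathrm{Tr}\rho\sigma_z$,

$$p(t)-p(0)=\frac12\sum_{\mu\nu}\sqrt{\rho_\mu\rho_\nu}\,|(\sigma_z-m)_{\mu\nu}|^2\,(1-\cos\omega_{\mu\nu}t)\ge0 .$$

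The last factor is at most 2, and its time average is at most 1. The geometric mean $\sqrt{\rho_\mu\rho_\nu}$ is at most the logarithmic mean $(\rho_\mu-\rho_\nu)/\ln(\rho_\mu/\rho_\nu)$. With the logarithmic mean, $\frac12\sum_{\mu\nu}(\cdots)|(\sigma_z-m)_{\mu\nu}|^2$ equals $T\,\partial m/\partial\epsilon$, by Kubo's formula for the static susceptibility. Since $|m|\le1$,

$$\int d\epsilon\,[\bar p(t)-p(0)]\le2T,\qquad\int d\epsilon\,[p(t)-p(0)]\le4T . \tag{B2}$$

**2. The equilibrium state.** Let $d=\|\Omega-\Omega_0\|$. The partition functions obey $Z\ge Z_0$ by the Peierls-Bogoliubov inequality. For nonzero vectors, $\|X/\|X\|-Y/\|Y\|\|^2\le\|X-Y\|^2/(\|X\|\|Y\|)$. Hence

$$d\le Z_0^{-1/2}\,\|e^{-\beta H/2}-e^{-\beta H_0/2}\| .$$

Expand $e^{-\beta H/2}P_\pm$ in $\Delta$. The term of order $n\ge1$ consists of $n+1$ imaginary-time intervals $u_k$, of total length $\beta/2$, spent alternately in the two wells $s_k=\pm$. Hölder's inequality for trace norms bounds the norm of its integrand by $Z_0^{1/2}\prod_kw_{s_k}^{u_k/\beta}$.

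At least one interval, of length $u$, lies in the less probable well, so the product is at most $e^{-|y|u}$. The term is therefore bounded by

$$Z_0^{1/2}\,(\Delta/2)^n\,\frac{(\beta/2)^{n-1}}{(n-1)!}\,\min\{\beta/2,\ 1/|y|\}.$$

We sum over $n$, add the squared norms for $P_+$ and $P_-$, and integrate over $y$:

$$\int d\epsilon\,d^2\le\beta\Delta^2e^{\beta\Delta/2}. \tag{B3}$$

**3. Flip probability from a fixed state.** Let $q_\pm$ be the probability of being in the opposite well at time $t$, starting from $P_\pm\rho_\pm$. We show that

$$\int d\epsilon\,q_\pm\le\pi\Delta^2t/2 . \tag{B4}$$

This is an estimate of spectral-averaging type [14]. We use the polynomial representation familiar from the design of NMR pulses [15].

It suffices to take a normalized, $\epsilon$-independent vector in the $+$ well. Apply $(e^{-iH_0\delta}e^{i\Delta\sigma_x\delta/2})^n$ with $\delta=t/n$. Up to a phase, the result is a vector polynomial in $e^{-i\epsilon\delta}$, whose powers count the steps spent in the $-$ well. Its constant coefficient lies in the $+$ well and has norm $|\cos(\Delta\delta/2)|^n$.

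By Parseval's identity, the squared norms of all coefficients add up to 1. The mean probability of the $-$ well over $|\epsilon|\le\pi/\delta$ is thus at most $1-\cos^{2n}(\Delta\delta/2)\le n\Delta^2\delta^2/4$. Multiply by $2\pi/\delta$ and let $n\to\infty$. Trotter's formula and Fatou's lemma give Eq. (B4).

**4. Combination.** The marginals of Eq. (A1) are equal, so $p/2=\|P_\mp e^{-iHt}\Omega P_\pm\|^2$ for both signs. Hence $\sqrt{p/2}\le\sqrt{w_\pm q_\pm}+d$. Moreover,

$$\min_\pm w_\pm q_\pm\le w_+w_-(q_++q_-)\le(q_++q_-)/4 .$$

Minkowski's inequality gives

$$\int d\epsilon\,p(t)\le2\Delta^2\Big(\sqrt{\pi t/4}+\sqrt\beta\,e^{\beta\Delta/4}\Big)^2 . \tag{B5}$$

The right side is concave in $t$, so it also bounds $\int\bar p\,d\epsilon$. For $t\ge100\beta$ and $\Delta\le\Delta_t$, we have $\beta\Delta\le0.1$, and the right side is less than $2\Delta^2t$. Together with Eq. (B2), this proves Eqs. (10) and (15).

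## Appendix C

We now treat the model (11) and set $T=1$, so that $t^{-1/2}\le\Delta\le1$. The letter $c$ denotes constants that depend only on $\kappa$ and $\omega_D$. The idea is to compute in two ways the amplitude for emitting one phonon. One evaluation shows that it is small. The other shows that it is proportional to the remaining memory of the initial well.

**1. Reduction to a state with $\Delta=0$.** Let $LX=[H,X]$ and $U_s=e^{-iLs}$. Define

$$\psi_0=\sigma_z\Omega_0,\qquad\psi=(1+itL)^{-1}\psi_0=\int_0^\infty\frac{ds}{t}e^{-s/t}U_s\psi_0 .$$

If $\Omega_0$ is replaced by $\Omega$, then $\|\psi_0-\psi\|^2$ becomes

$$1-\sum_{\mu\nu}\frac{\rho_\mu+\rho_\nu}{2}\,\frac{|(\sigma_z)_{\mu\nu}|^2}{1+\omega_{\mu\nu}^2t^2}\le2\bar p .$$

The operator $1-(1+itL)^{-1}$ is a contraction, so $\|\psi_0-\psi\|\le\sqrt{2\bar p}+d$. Equations (B2), (B3), and (B5) give $\int\bar p\,d\epsilon\le c$, $\int d^2\,d\epsilon\le c\Delta^2$, and $\int p(0)\,d\epsilon\le c\Delta^2$. By the Schwarz inequality,

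$$4\mathcal N_i\ge\int_{-\epsilon_{\max}}^{\epsilon_{\max}}d\epsilon\,\|\psi_0-\psi\|^2-c\Delta . \tag{C1}$$

Both $\bar p$ and $\|\psi_0-\psi\|^2=1-\mathrm{Re}\langle\psi_0,\psi\rangle$ are time averages of bounded correlation functions. After polaron transformations of all baths, these functions are given by uniformly convergent Dyson series in the $\Delta_j$. The coefficients are Gaussian averages, which converge as the modes become dense. We may therefore take the bath of the selected TLS to be continuous. The other baths are kept finite and made continuous at the end, since no constant depends on them.

**2. Representation of the bath.** The polaron transformation of the selected bath gives, up to a constant,

$$H=H_S+H_b-\tfrac12\Delta(\sigma_+B+\sigma_-B^\dagger),\qquad B=\exp\sum_k\frac{2\lambda_k}{\omega_k}(b_k^\dagger-b_k).$$

Here $\sigma_\pm=(\sigma_x\pm i\sigma_y)/2$ and $H_b$ is the free bath. The operator $H_S$ has the form of $H_0$ in Eq. (B1), with this bath removed from $H_\pm$. From now on $H_\pm$ and $\rho_\pm$ refer to $H_S$. The $w_\pm$ are unchanged.

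We use the Araki-Woods representation with frequencies on the whole real line [16], as in the single-TLS theory [12]. The thermal bath is the Fock vacuum $|0\rangle$ of operators with $[a(f),a^\dagger(f')]=\langle f,f'\rangle$. Free evolution maps $a^\dagger(f)$ to $a^\dagger(f_s)$, where $f_s(\omega)=e^{-i\omega s}f(\omega)$. Left and right multiplication, marked $l$ and $r$, are represented by

$$B_{l,r}=e^{a^\dagger(g_{l,r})-a(g_{l,r})},\qquad g_l(\omega)=\Big[\frac{4\kappa}{\pi}\,\frac{\omega\,\mathrm{sech}(\omega/\omega_D)}{1-e^{-\omega}}\Big]^{1/2},\qquad g_r=e^{-\omega/2}g_l .$$

Both have the vacuum expectation $D=e^{-\|g_l\|^2/2}>0$.

We have $\Omega_0=\Omega_S\otimes|0\rangle$, where $\Omega_S^2$ is the Gibbs state of $H_S$. Vectors of $S$ are understood to carry the factor $|0\rangle$. The Liouvillean is

$$L=L_0-\tfrac12\Delta Q,\qquad L_0=L_S+L_b,\qquad Q=Q_l-Q_r,$$

with $Q_j=\sigma_+^jB_j+\sigma_-^jB_j^\dagger$ for $j=l,r$. The $Q_j$ and the operators $Y_j=\sigma_+^jB_j-\sigma_-^jB_j^\dagger$ are unitary.

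**3. A trial vector.** Put $\xi=\sigma_x\Omega_S$, $\theta=(1+e^{L_S})^{-1}$, and

$$F=i\sigma_y^l\,\theta\xi-i\sigma_y^r\,e^{L_S/2}\theta\xi,\qquad A=2\langle\xi,\theta\xi\rangle .$$

We have $\sigma_y\sigma_z\Omega_S=i\xi$ and $\sigma_z\Omega_S\sigma_y=-ie^{-L_S/2}\xi$. These give $\langle\psi_0,F\rangle=A$. Also $\|F\|^2\le2\langle\xi,(1+e^{L_S})\theta^2\xi\rangle=A$. Therefore

$$\|\psi_0-\psi\|^2\ge2\,\mathrm{Re}\langle\psi_0-\psi,F\rangle-\|F\|^2\ge A-2|\langle\psi,F\rangle| . \tag{C2}$$

To bound the last term, define

$$\zeta=e^{-L_S/4}\xi,\qquad f(\omega)=\frac{e^{\omega/4}}{2\cosh(\omega/2)\,g_l(\omega)} .$$

For $\omega_D>2$, the functions $f$, $g_l$, and $g_r$ are Schwartz functions. They satisfy $|g_jf|\le1$ and

$$(g_lf)(-L_S)\,\zeta=\theta\xi,\qquad(g_rf)(-L_S)\,\zeta=e^{L_S/2}\theta\xi . \tag{C3}$$

Since $2\theta\le e^{-L_S/2}$, we also have

$$A\le\|\zeta\|^2=2\sqrt{w_+w_-}\;\mathrm{Tr}\,\rho_+^{1/2}\rho_-^{1/2}\le\mathrm{sech}(y/2). \tag{C4}$$

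**4. Propagation of a phonon.** The commutator

$$X(s)=[Q,a^\dagger(f_s)]=-\langle g_l,f_s\rangle Y_l+\langle g_r,f_s\rangle Y_r$$

has norm at most $h(s)=|\langle g_l,f_s\rangle|+|\langle g_r,f_s\rangle|$. This decays faster than any power of $|s|$. Differentiating $U_{-u}a^\dagger(f_{b+u})U_u$ with respect to $u$ gives the pull-through identity [17]

$$U_sa^\dagger(f_b)=a^\dagger(f_{b+s})U_s+\frac{i\Delta}{2}\int_0^sdu\,U_{s-u}X(b+u)U_u . \tag{C5}$$

We apply the corresponding identity for $a$ to $\psi_0$, which contains no quanta, and average over $s$. The same argument works with $g_j$ in place of $f$. Thus

$$\|a(f_b)\psi\|\le\frac\Delta2\int_{-\infty}^bh(u)\,du,\qquad\|a(g_j)\psi\|\le c\Delta . \tag{C6}$$

**5. First evaluation of the amplitude.** Let $\zeta_s=e^{-iL_Ss}\zeta$ and

$$v_s=a^\dagger(f_s)\zeta_s=e^{-iL_0s}v_0,\qquad M(s)=\langle\psi,v_s\rangle,\qquad b=\Delta^{-1/2}.$$

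Then $\int_b^\infty h\le cb^{-6}=c\Delta^3$. Equation (C5) and $a(f_{b+s})v_b=\langle f_s,f\rangle\zeta_b$ give, for $s\ge0$,

$$|\langle v_b,U_sv_b\rangle|\le\|\zeta\|^2\big(|\langle f,f_s\rangle|+c\Delta^4\big).$$

Since $M(b)=\langle\psi_0,(1-itL)^{-1}v_b\rangle$ and $\|\psi_0\|=1$,

$$|M(b)|^2\le\int_0^\infty\frac{ds}{t}e^{-s/t}\,\mathrm{Re}\langle v_b,U_sv_b\rangle\le c\|\zeta\|^2\big(t^{-1}+\Delta^4\big). \tag{C7}$$

**6. Second evaluation.** From $iL\psi=(\psi_0-\psi)/t$ and $\langle\psi_0,v_s\rangle=0$ we obtain $M'=-M/t-(i\Delta/2)\langle\psi,Qv_s\rangle$. Since $M$ is bounded,

$$M(b)=-\frac{i\Delta}{2}\int_{-\infty}^bds\,e^{-(b-s)/t}\Big[\langle\psi,X(s)\zeta_s\rangle+\langle a(f_s)\psi,Q\zeta_s\rangle\Big].$$

By Eq. (C6), the second term contributes at most $c\Delta b\|\zeta\|$ to the integral. In the first term we drop the exponential and extend the integral to $+\infty$. The error is at most $c(b/t+\Delta^3)\|\zeta\|$. Fourier inversion and Eq. (C3) give

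$$\int_{-\infty}^\infty ds\,X(s)\zeta_s=-2\pi\big(Y_l\,\theta\xi-Y_r\,e^{L_S/2}\theta\xi\big).$$

Next we use the identity

$$(B_j-D)|0\rangle=a^\dagger(g_j)\int_0^1d\lambda\,De^{\lambda a^\dagger(g_j)}|0\rangle ,$$

in which the integral has norm at most 1. The identity for $B_j^\dagger$ follows by $g_j\to-g_j$. By Eq. (C6), replacing $Y_j$ by $iD\sigma_y^j$ therefore changes the scalar product with $\psi$ by at most $c\Delta\|\zeta\|$.

Collecting the errors, and using $t\ge\Delta^{-2}$, we find

$$|M(b)-i\pi\Delta D\langle\psi,F\rangle|\le c\Delta^{3/2}\|\zeta\| .$$

Comparison with Eq. (C7) yields

$$|\langle\psi,F\rangle|\le c\|\zeta\|\Big(\frac1{\Delta\sqrt t}+\sqrt\Delta\Big). \tag{C8}$$

By Eq. (C4), $\int\|\zeta\|\,d\epsilon\le c$. Equations (C1), (C2), and (C8) now give, for every realization of the disorder,

$$\mathcal N_i\ge\frac14\int_{-\epsilon_{\max}}^{\epsilon_{\max}}A\,d\epsilon-c\Big(\frac1{\Delta\sqrt t}+\sqrt\Delta\Big). \tag{C9}$$

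## Appendix D

It remains to average the static quantity $A$. We keep $T=1$.

Let $r_\mu,|\mu\rangle$ and $r'_\nu,|\nu'\rangle$ be the eigenvalues and eigenvectors of $\rho_+$ and $\rho_-$, and put $x_{\mu\nu}=\ln(r_\mu/r_\nu')$. Then

$$A=4\sum_{\mu\nu}\frac{r_\mu|\langle\nu'|\mu\rangle|^2}{(1+e^{-y})(1+e^{y+x_{\mu\nu}})}.$$

This is a quantum version of the overlap in Bennett's acceptance-ratio method [18]. The integral over $y$ of the inverse denominator is $x/(e^x-1)\ge1-x/2$. The weighted sum of the $x_{\mu\nu}$ is the relative entropy $S(\rho_+\|\rho_-)$.

Interchanging the wells and averaging the two bounds gives

$$\frac14\int_{-\infty}^\infty A\,d\epsilon\ge1-\frac S4, \tag{D1}$$

where

$$S=S(\rho_+\|\rho_-)+S(\rho_-\|\rho_+)=\frac12\sum_jJ_{ij}(m_j^+-m_j^-),\qquad m_j^\pm=\mathrm{Tr}\rho_\pm\sigma_z^j .$$

In $H_+$, the coupling $J_{ij}$ enters only through the bias $\epsilon_j+J_{ij}/2$. With all else fixed, $m_j^+$ is an increasing function $\varphi$ of this bias, with values in $[-1,1]$. Averaging over the sign of $J_{ij}$ and over $\epsilon_j$ bounds the mean of $J_{ij}m_j^+$ by

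$$\frac{|J_{ij}|}{4\epsilon_{\max}}\int d\epsilon_j\,\big[\varphi(\epsilon_j+|J_{ij}|/2)-\varphi(\epsilon_j-|J_{ij}|/2)\big]\le\frac{J_{ij}^2}{2\epsilon_{\max}} .$$

The same bound holds for $-J_{ij}m_j^-$. After averaging over $i$, we have $\mathbb ES\le J_*^2/2\epsilon_{\max}$.

Finally we restrict the integral (D1) to $|\epsilon|\le\epsilon_{\max}$. The shift $\epsilon_0$ is odd under reversal of all signs of the $J_{ij}$ at fixed $i$, so its mean vanishes. Reversing one sign changes each $H_\pm$ by an operator of norm $|J_{ij}|/2$, and hence changes $\epsilon_0$ by at most $|J_{ij}|$.

The Efron-Stein inequality [19] states that the variance of a function of independent unbiased signs is at most one quarter of the summed mean-square changes under single reversals. It gives $\mathbb E\epsilon_0^2\le\frac14\sum_j\mathbb EJ_{ij}^2$. By Chebyshev's inequality, the site-averaged probability of $|\epsilon_0|>\epsilon_{\max}/2$ is at most $J_*^2/\epsilon_{\max}^2$.

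On that event we use $A\ge0$, which lowers the right side of Eq. (D1) by at most 1. Otherwise the omitted region has $|y|>\epsilon_{\max}/2$, and by Eq. (C4) it contributes at most $2e^{-\epsilon_{\max}/4}$. The three losses add up to $\eta$ of Eq. (13). With Eq. (C9), this proves Eq. (12).
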